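# V. A. Markov's Inequality for Rational Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how large the $k$th derivative of a rational function of degree $n$ can be on $[-1,1]$ when the function is bounded by one there. For arbitrary complex poles, and for all $n$ and $k$, we obtain a sharp bound in terms of the ellipses with foci $\pm1$ that pass through the poles. For prescribed real poles we show that the Chebyshev rational function is extremal. This is proved for all $n$ and $k$ for a class of configurations that includes the one-sided and the symmetric ones, and for every configuration once $n\ge n_0(k)$. The proofs use a factorization of $2\times2$ matrix polynomials, which also gives a short proof of V. A. Markov's inequality for polynomials.

## 1. Introduction

Let $\|\cdot\|$ be the uniform norm on $[-1,1]$ and let $p$ be a polynomial of degree at most $n$. V. A. Markov [9] proved in 1892 that
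$$\|p^{(k)}\|\le T_n^{(k)}(1)\,\|p\|,\qquad k=1,2,\ldots,\tag{1.1}$$
where $T_n$ is the Chebyshev polynomial. We look for the corresponding exact inequality for
$$r(x)=\frac{p(x)}{q(x)},\qquad q(x)=\prod_{j=1}^n(1-t_jx),\qquad \deg p\le n.\tag{1.2}$$
Here $p$ and the $t_j$ may be complex, and the poles $a_j=1/t_j$ lie outside $[-1,1]$. The value $t_j=0$ gives a pole at infinity.

We treat two versions of the problem. In the first, one only knows on which ellipse with foci $\pm1$ each pole lies. Theorem 3 solves this version completely. In the second, the poles are real and prescribed. Theorems 4 and 5 give the exact constant, except for some two-sided configurations with $n<n_0(k)$.

### 1.1 Chebyshev rational functions

For real $t_j\in(-1,1)$ the role of $T_n$ is played by
$$T(x)=T(t_1,\ldots,t_n;x)=\cos\Big(\sum_{j=1}^n\arccos\frac{x-t_j}{1-t_jx}\Big)$$
(see, e.g., [3]). If $F$ is a polynomial in an auxiliary variable $z$, we write $\operatorname{ev}F=\frac12(F(z)+F(-z))$ for its even part, which depends only on $z^2$. Then
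$$T(x)=\frac1{q(x)}\operatorname{ev}\prod_{j=1}^n\Big(x-t_j+z\sqrt{1-t_j^2}\Big),\qquad z^2=x^2-1,$$
so $T$ has the form (1.2), and $\|T\|=1$. Put
$$\tau_j=\sqrt{\frac{1+t_j}{1-t_j}},\qquad v_j=\frac{t_j}{1-t_j}=\frac{\tau_j^2-1}2 .$$
The Taylor series of $T$ at $1$ is
$$T(1+h)=\operatorname{ev}\prod_{j=1}^n\frac{1+h/(1-t_j)+\tau_jz}{1-v_jh},\qquad z^2=2h+h^2.\tag{1.3}$$

For power series we write $f\ll g$ if the modulus of each coefficient of $f$ is at most the corresponding coefficient of $g$. This relation is preserved by sums and products. The coefficient of $h^m$ in $f$ is denoted by $[h^m]f$.

### 1.2 Earlier inequalities

Sharp pointwise estimates of Bernstein type for $r'$ are due to Rusak [12], Borwein and Erdélyi [2] and Lukashov [8], among others.

Write $a_j=\frac12(c_j+1/c_j)$ with $|c_j|<1$. For real poles, Borwein, Erdélyi and Zhang [3] bounded $\|r'\|/\|r\|$ by a constant multiple of
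$$\Big(\sum_{j=1}^n\frac{1+|c_j|}{1-|c_j|}\Big)^2.\tag{1.4}$$
Min [10] allowed conjugate pairs of poles and also estimated higher derivatives, again without exact constants. Akturk and Lukashov [1] obtained sharp inequalities for the first derivative, under conditions on the poles.

For general $k$, Kalmykov, Nagy and Totik [6] found the asymptotically sharp constant, even on smooth arcs. Their bound contains a factor $1+o(1)$ as $n\to\infty$, and the poles must belong to a fixed finite set. To our knowledge an exact extension of (1.1) to all $k$ has remained open.

The usual proofs of (1.1), surveyed by Shadrin [13], rely on the zeros of derivatives of polynomials. They do not carry over directly, because differentiation raises the degree of a rational function.

## 2. Connection with matrix polynomials

The condition $\|r\|\le1$ says that the polynomial $p$ has the majorant $|q|$, which varies with the poles. In this section we show that such a polynomial comes from a product of $n$ elementary matrices, one for each pole, and we use the product to estimate its Taylor coefficients.

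For polynomials, factorizations of this kind are the basis of quantum signal processing (Low, Yoder and Chuang [7], Haah [4]). Splitting off one factor for each quadratic divisor of the determinant is a familiar procedure for quaternion polynomials (see [5]). We prove the version that we need.

Let $P^*$ be the polynomial whose coefficients are the conjugates of those of $P$. Let $\mathcal G_m$ be the set of matrices
$$G=\begin{pmatrix}P&(x^2-1)Q^*\\ Q&P^*\end{pmatrix},\qquad \deg P\le m,\quad \deg Q\le m-1 .$$
Multiplying out shows that $\mathcal G_l\mathcal G_m\subset\mathcal G_{l+m}$, and the adjugate of a matrix in $\mathcal G_m$ is again in $\mathcal G_m$. For real $x$ we have $\det G=|P|^2+(1-x^2)|Q|^2$. We put
$$\rho_j(x)=(1-t_jx)(1-\bar t_jx),\qquad \alpha_j=\frac{|1+t_j|+|1-t_j|}2,\qquad \beta_j=\sqrt{\alpha_j^2-|t_j|^2}.$$

**Theorem 1.** *Let $p$ be a real polynomial of degree at most $n$ with $|p|\le|q|$ on $[-1,1]$. Then there are $G_1,\ldots,G_n\in\mathcal G_1$ with $\det G_j=\rho_j$ such that*
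$$p(x)=\operatorname{Re}\,\big(G_1(x)\cdots G_n(x)\big)_{11},\qquad x\in\mathbb R .$$
*The entries $P_j$ and $Q_j$ of $G_j$ satisfy*
$$|P_j'|\le\alpha_j,\qquad |Q_j|\le\beta_j.\tag{2.1}$$

*Proof.* The bounds (2.1) follow from $\det G_j=\rho_j$ alone. Indeed $|P_j(\pm1)|=|1\mp t_j|$ and $P_j'=\frac12(P_j(1)-P_j(-1))$. Comparing the coefficients of $x^2$ gives $|Q_j|^2=|P_j'|^2-|t_j|^2$.

Suppose first that no $t_j$ is real. The polynomial $f=\rho_1\cdots\rho_n-p^2$ is nonnegative on $[-1,1]$. By the Fejér–Riesz theorem [14, §1.2], $f(\cos\theta)=|g(e^{i\theta})|^2$ for a real polynomial $g$ of degree at most $2n$. Write
$$e^{-in\theta}g(e^{i\theta})=A(\cos\theta)+i\sin\theta\,B(\cos\theta).$$
Then $f=A^2+(1-x^2)B^2$, where $A$ and $B$ are real, $\deg A\le n$ and $\deg B\le n-1$. The matrix $G\in\mathcal G_n$ with $P=p+iA$ and $Q=B$ therefore has determinant $\rho_1\cdots\rho_n$.

We show by induction that every $G\in\mathcal G_n$ with this determinant factors as required. For $n=1$ there is nothing to prove. Let $n>1$ and $a=1/t_n$, and choose a vector $\xi\ne0$ with $G(a)\xi=0$.

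The real vector space $\mathcal G_1$ has dimension six, and $H(a)\xi=0$ imposes four real linear conditions. Hence there is a nonzero solution $H\in\mathcal G_1$. Its determinant is a nonzero real polynomial of degree at most two, which is nonnegative on $[-1,1]$ and vanishes at the nonreal point $a$. After scaling, $\det H=\rho_n$.

We have $H(a)\neq0$, since otherwise the entries of $H$ in the first column, which have degree at most one, would vanish at both $a$ and $\bar a$. So the kernel of $H(a)$ is spanned by $\xi$, and the columns of $\operatorname{adj}H(a)$ are multiples of $\xi$.

It follows that $G\operatorname{adj}H\in\mathcal G_{n+1}$ vanishes at $a$. Its polynomials $P$ and $Q$ then vanish at $a$ and $\bar a$, so that
$$\widetilde G=\rho_n^{-1}\,G\operatorname{adj}H\in\mathcal G_{n-1}.$$
We have $G=\widetilde GH$ and $\det\widetilde G=\rho_1\cdots\rho_{n-1}$, which completes the induction.

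In the general case, apply this to $(1-\varepsilon)p$ and to nonreal parameters sufficiently close to the $t_j$. The coefficients of the factors stay bounded, so we can let $\varepsilon\to0$ along a subsequence. ∎

Derivatives of polynomials with a majorant have been studied extensively in connection with a problem of Turán (see Nikolov and Shadrin [11]). We need a bound that is relative to the value of the majorant at the point under consideration.

**Theorem 2.** *Let $p$ be a complex polynomial of degree at most $n$ with $|p|\le|q|$ on $[-1,1]$. Let $x\in[-1,1]$, and put $u_j=1/|1-t_jx|$ and $g_j=\beta_ju_j$. Then*
$$\frac{p(x+h)}{|q(x)|}\ll\operatorname{ev}\prod_{j=1}^n(1+\alpha_ju_jh+g_jz),\qquad z^2=2|x|h+h^2.\tag{2.2}$$

*Proof.* To estimate one coefficient, we multiply $p$ by a unimodular constant that makes this coefficient nonnegative, and then take the real part. So we may assume that $p$ is real. By continuity we may also assume that $\sigma=\sqrt{1-x^2}>0$.

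Take the factors $G_j$ of Theorem 1. We have
$$u_jG_j(x+h)=M_j+hD_j+(2xh+h^2)\,u_j\bar Q_jE,$$
where
$$M_j=u_jG_j(x),\qquad D_j=u_j\begin{pmatrix}P_j'&0\\0&\overline{P_j'}\end{pmatrix},\qquad E=\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$
Expand the product of these $n$ sums. Each term contains a matrix $K_0EK_1E\cdots EK_m$, where every $K_i$ is a (possibly empty) product of matrices $M_j$ and $D_j$. Since $E$ has rank one,
$$(K_0EK_1E\cdots EK_m)_{11}=(K_0)_{11}(K_1)_{21}\cdots(K_m)_{21}.\tag{2.3}$$

Let $K$ be one of the $K_i$. Let $I$ be the set of indices for which $M_j$ occurs in $K$, and let $\kappa$ be the product of the numbers $\alpha_ju_j$ over the indices for which $D_j$ occurs. With $R=\operatorname{diag}(1,\sigma)$, the matrix
$$RM_jR^{-1}=u_j\begin{pmatrix}P_j(x)&-\sigma\bar Q_j\\ \sigma Q_j&\overline{P_j(x)}\end{pmatrix}$$
is unitary, because $\det G_j=\rho_j$. By (2.1), its lower left entry has modulus at most $\sigma g_j$. The matrix $RD_jR^{-1}=D_j$ is a diagonal unitary matrix times a number in $[0,\alpha_ju_j]$.

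For unitary matrices $U$ and $V$ one has $|(UV)_{21}|\le|U_{21}|+|V_{21}|$. Hence
$$|K_{11}|\le\kappa,\qquad |K_{21}|\le\kappa\sum_{j\in I}g_j.\tag{2.4}$$
The right-hand sides are exactly the corresponding entries of the matrix obtained from $K$ by the replacements
$$M_j\to\begin{pmatrix}1&0\\g_j&1\end{pmatrix},\qquad D_j\to\alpha_ju_j\,\mathrm{Id}.$$
We also have $(2xh+h^2)u_j\bar Q_j\ll g_jw$, where $w=2|x|h+h^2$. By (2.3), each term of our expansion is therefore majorized by the corresponding term of the $(1,1)$ entry of
$$\prod_{j=1}^n\big((1+\alpha_ju_jh)\,\mathrm{Id}+g_jJ\big),\qquad J=\begin{pmatrix}0&w\\1&0\end{pmatrix}.$$
Since $J^2=w\,\mathrm{Id}$ and $J_{11}=0$, this entry is the right-hand side of (2.2). ∎

If all $t_j=0$, then the right-hand side of (2.2) is majorized by its value at $x=1$, which is $T_n(1+h)$. So Theorem 2 already contains (1.1).

## 3. Complex poles

The ellipse with foci $\pm1$ through $a_j$ has the right vertex $A_j=\frac12(|a_j-1|+|a_j+1|)>1$. We put
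$$s_j=\frac1{A_j}=\frac{|t_j|}{\alpha_j}\in[0,1),$$
with $s_j=0$ for a pole at infinity. The next theorem says that the worst case occurs when every pole is moved to this vertex.

**Theorem 3.** *For every $r$ of the form (1.2) and every $k\ge1$,*
$$\|r^{(k)}\|\le T^{(k)}(s_1,\ldots,s_n;1)\,\|r\|.\tag{3.1}$$
*Equality holds for $r=T(s_1,\ldots,s_n;\cdot)$. The constant is a nondecreasing function of each $s_j$.*

*Proof.* Let $\|r\|=1$ and $x\in[-1,1]$. Since
$$\frac{1-t_jx}{1-t_j(x+h)}\ll\frac1{1-|t_j|u_jh},$$
Theorem 2 gives
$$r(x+h)\ll\operatorname{ev}\prod_{j=1}^n\frac{1+\alpha_ju_jh+g_jz}{1-|t_j|u_jh},\qquad z^2=2h+h^2.\tag{3.2}$$
Adding the two inequalities $|1\mp t_j|\le|1-t_jx|+|t_j|(1\mp x)$ gives $|1-t_jx|\ge\alpha_j-|t_j|=\alpha_j(1-s_j)$. As $\beta_j=\alpha_j\sqrt{1-s_j^2}$, we find
$$\alpha_ju_j\le\frac1{1-s_j},\qquad g_j\le\sqrt{\frac{1+s_j}{1-s_j}},\qquad |t_j|u_j\le\frac{s_j}{1-s_j}.$$
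Comparison with (1.3) now shows that $r(x+h)\ll T(s_1,\ldots,s_n;1+h)$, which implies (3.1). The statement about equality is clear. The monotonicity follows from (1.3), because the three upper bounds above increase with $s_j$. ∎

By the monotonicity, (3.1) also gives the exact constant when each pole is allowed to lie anywhere on or outside its ellipse. No symmetry of the poles is needed, and they may be arbitrarily close to the interval.

## 4. Real poles

We now fix $t_1,\ldots,t_n\in(-1,1)$, and $T$ denotes the Chebyshev function for these parameters. Here $\alpha_j=1$ and $\beta_j=\sqrt{1-t_j^2}$. The functions $u_j(x)=1/(1-t_jx)$ are logarithmically convex on $[-1,1]$. Hence every polynomial in the $u_j$ with nonnegative coefficients is a convex function of $x$.

Theorem 3 gives the exact constant when the poles lie on one side of the interval. Poles on the other side can be absorbed by pairing.

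**Theorem 4.** *Suppose that the negative parameters can be matched with distinct positive parameters in such a way that each $t_j<0$ has a partner $t_i\ge|t_j|$. Then for every $r$ of the form (1.2) and every $k\ge1$,*
$$\|r^{(k)}\|\le T^{(k)}(1)\,\|r\|.$$

*Proof.* Let $\|r\|=1$. By Theorem 2,
$$\frac{p(x+h)}{q(x)}\ll\operatorname{ev}\prod_{j=1}^n\big(1+u_j(h+\beta_jz)\big),\qquad z^2=2h+h^2 .$$
We claim that the product on the right, as a polynomial in $h$ and $z$, and the series $q(x)/q(x+h)$ are both majorized by their values at $x=1$. By (1.3) this gives $r(x+h)\ll T(1+h)$.

For an unmatched parameter $t_j\ge0$ it suffices to note that $u_j(x)\le u_j(1)$. Consider a pair $t_i=t$, $t_j=-s$ with $t\ge s>0$. It contributes to the product the factor
$$1+(u_i+u_j)h+(\beta_iu_i+\beta_ju_j)z+u_iu_j(h+\beta_iz)(h+\beta_jz).$$
The functions $u_i+u_j$, $\ \beta_iu_i+\beta_ju_j$ and $u_iu_j$ are convex. They are at least as large at $1$ as at $-1$, because
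$$\frac{t}{1-t^2}\ge\frac s{1-s^2},\qquad \frac t{\sqrt{1-t^2}}\ge\frac s{\sqrt{1-s^2}},\qquad (1-t)(1+s)\le(1+t)(1-s).$$
So each attains its maximum at $x=1$. The pair contributes to $q(x)/q(x+h)$ the factor
$$\Big(1-u_iu_j\big[(t-s+2tsx)h+tsh^2\big]\Big)^{-1}.$$
Since $|t-s+2tsx|\le t-s+2ts$, this factor is also majorized by its value at $x=1$. ∎

Symmetric sets of poles satisfy the hypothesis, and reflection gives the corresponding result at $-1$. For a general configuration, the endpoint at which $|T^{(k)}|$ is larger may depend on $k$. The following theorem needs no hypothesis on the position of the poles.

**Theorem 5.** *For every $k\ge1$ there is a number $n_0(k)$ such that for $n\ge n_0(k)$, arbitrary $t_1,\ldots,t_n\in(-1,1)$ and every $r$ of the form (1.2),*
$$\|r^{(k)}\|\le\max\big\{|T^{(k)}(-1)|,\,|T^{(k)}(1)|\big\}\,\|r\|.$$

*Proof.* Put
$$S_\pm=\sum_j\tau_j^{\pm1},\qquad S=\max(S_+,S_-)\ge n,\qquad \lambda=\frac1{k!}\max_\pm|T^{(k)}(\pm1)|.$$
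The reflection $x\to-x$, $t_j\to-t_j$ interchanges $S_+$ and $S_-$. It is therefore enough to prove that $|r^{(k)}(x)|\le k!\,\lambda$ for $0\le x\le1$ and $\|r\|\le1$. As before we may take $r$ real. The positive constants below, and the meaning of "large $n$", never depend on the $t_j$, on $r$ or on $x$.

**Step 1: near the endpoint.** Let $0<\delta\le1$ and suppose that $S_+\ge\delta S$. We claim that there is $c_1=c_1(k,\delta)>0$ such that for large $n$
$$T^{(k)}(1)\ge c_1S^{2k},\qquad |r^{(k)}(x)|\le T^{(k)}(1)\quad\text{for }1-c_1S^{-2}\le x\le1.\tag{4.1}$$

We use the classical interpolation at the extrema of $T$ (cf. [13]). We have $T=\cos\varphi$, where
$$\varphi=2\sum_j\arctan(\tau_jy),\qquad y=\sqrt{\frac{1-x}{1+x}},\qquad \frac1{1-x}=\frac{1+y^{-2}}2 .$$
Let $1=x_0>x_1>\cdots>x_n=-1$ be the points where $\varphi=0,\pi,\ldots,n\pi$. Let $L_0,\ldots,L_n$ be the fundamental functions of the form (1.2) for interpolation at these points, and put
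$$F_i(h)=\prod_{m\ne0,i}\Big(1+\frac h{1-x_m}\Big)\prod_{j=1}^n\frac1{1-v_jh}.$$
Then $L_0(1+h)=F_0(h)$, and for $i\ge1$ the function $(-1)^iL_i(1+h)$ is a positive multiple of $hF_i(h)$.

From $\varphi\le2S_+y$ we get $\sum_{m\ge1}(1-x_m)^{-1}\le n/2+S_+^2/3\le S^2$. Also $\sum_j|v_j|\le n/2+S_+^2/2\le S^2$. Hence
$$F_i\ll\frac1{1-2S^2h}.\tag{4.2}$$

For a lower bound, omit for a moment the factors with $v_j<0$, so that all coefficients are nonnegative. If some $\tau_j>S_+/(2k+4)$, then $v_j\ge cS^2$ for large $n$. Otherwise, at $y=(2k+4)/S_+$ we have $\tau_jy\le1$ for all $j$, so that $\varphi\ge\frac\pi2S_+y=(k+2)\pi$. Then $(1-x_m)^{-1}\ge cS^2$ for $1\le m\le k+2$.

In both cases the coefficient of $h^m$ is at least $cS^{2m}$ for $0\le m\le k+1$. The omitted factors have $|v_j|<\frac12$, so they change this coefficient by at most $CnS^{2m-2}\le CS^{2m}/n$. Thus, for large $n$ and with a smaller $c$,
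$$[h^m]F_i\ge cS^{2m},\qquad 0\le m\le k+1.\tag{4.3}$$

By (4.2) and (4.3), the derivatives of orders $k$ and $k+1$ of every $(-1)^iL_i$ are positive on $[1-c_1S^{-2},1]$ if $c_1$ is small enough. On this interval
$$|r^{(k)}(x)|\le\sum_i(-1)^iL_i^{(k)}(x)=T^{(k)}(x)\le T^{(k)}(1).$$
Moreover $T^{(k)}(1)\ge F_0^{(k)}(0)$, which proves (4.1). Taking $\delta=1$, and reflecting if necessary, we obtain for large $n$
$$\lambda\ge c_0S^{2k},\qquad c_0=c_0(k)>0.\tag{4.4}$$

**Step 2: a convex majorant.** Let $\Psi(x)$ be the coefficient of $h^k$ on the right of (3.2). It is a convex function of $x$, and $|r^{(k)}(x)|\le k!\,\Psi(x)$. Put
$$\Gamma=\sum_jg_j,\qquad N=\sum_ju_j,\qquad W(x)=\Gamma^2+N\ge\tfrac12 .$$
The series in (3.2) is majorized by $e^{Nh}\cosh(\Gamma z)/(1-Nh)$. So its coefficient of $h^m$ is at most $CW^m$ for $m\le k$.

We have $W(\pm1)\le n+2S_\pm^2\le3S^2$. By (1.3), $T(1+h)$ is obtained from the series (3.2) at $x=1$ on multiplying by
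$$\prod_{v_j<0}\frac{1+v_jh}{1-v_jh}\ll\frac1{1-nh}.$$
Hence $\Psi(1)\le\lambda+CnS^{2k-2}$, and by reflection the same bound holds for $\Psi(-1)$. Therefore
$$\Psi(x)\le\chi(x):=\frac{1+x}2\Psi(1)+\frac{1-x}2\Psi(-1)\le\lambda+\frac{CS^{2k}}n.\tag{4.5}$$

If $S_+\le\delta S$, then $\Psi(1)\le C(n+2\delta^2S^2)^k$. By (4.4) we can fix $\delta=\delta(k)$ so that this is at most $\lambda/4$ for large $n$. Then for $x\ge0$ and large $n$ we have $\chi(x)\le\Psi(1)+\frac12\Psi(-1)\le\lambda$, and we are done.

We may thus assume that $S_+\ge\delta S$ and, by (4.1), that $0\le x\le1-c_1S^{-2}$. In view of (4.5), it suffices to improve the bound $|r^{(k)}(x)|/k!\le\chi(x)$ by a fixed positive multiple of $S^{2k}$.

**Step 3: away from the endpoint.** Let $\varepsilon=\varepsilon(k)>0$ be a small number, to be chosen in Case (b).

**Case (a): $\tau_j\ge\varepsilon S$ for some $j$.** For large $n$ we have $v_j\ge\varepsilon^2S^2/4\ge4$. The function $f=(t_ju_j)^k$ is one of the terms of $\Psi$, so $\Psi-f$ is convex.

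Put $\xi=v_j(1-x)$. Then $\xi\ge c_1\varepsilon^2/4$ and $1-x\le\min(1,\xi/4)$. Since $f(1)=v_j^k$ and $f(x)\le f(1)/(1+\xi)$,
$$\chi(x)-\Psi(x)\ge\frac{1+x}2f(1)-f(x)\ge\Big(\frac\xi{1+\xi}-\frac{1-x}2\Big)v_j^k\ge\frac3{40}\min(\xi,4)\,v_j^k .$$
This is at least a fixed positive multiple of $S^{2k}$, as required.

**Case (b): $\tau_j<\varepsilon S$ for all $j$.** If $t_j\ge0$, then $g_j\le\tau_j$ and $u_j=g_j/\beta_j\le g_j\tau_j$. If $t_j<0$, then $g_j\le u_j\le1$, because $x\ge0$. So for large $n$ all $g_j\le\varepsilon S$, and $W(x)\le\Gamma^2+\Gamma S+n$.

By (4.4) there is $c_2>0$, depending only on $k$, such that $\Psi(x)\le\lambda$ for large $n$ whenever $\Gamma\le c_2S$. We may therefore assume that $\Gamma>c_2S$. If $\varepsilon\le c_2/(4k)$, we can split $\{1,\ldots,n\}$ into $2k$ consecutive groups, in each of which the sum of the $g_j$ is at least $\Gamma/(4k)$.

Return to the expansion in the proof of Theorem 2. Consider the terms that contain no $D_j$ and exactly $k$ factors $E$, one from each odd-numbered group. Multiplied by the constant term $1$ of $q(x)/q(x+h)$, they contribute to $[h^k]\,r(x+h)$. Each of their products $K_1,\ldots,K_k$ contains a whole even-numbered group. Hence the bounds used for these terms in $\Psi(x)$ add up to at least $(c_2S/(4k))^{2k}$.

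We show that in each of these terms the bound (2.4) for $K=K_k$ can be reduced by a fixed factor. The matrix $U=RKR^{-1}$ is unitary, and (2.4) reads $|U_{21}|\le Y$, where
$$Y=\sigma\sum_{j\in I}g_j\ge\frac{\sigma\Gamma}{4k}\ge\frac{c_2\sqrt{c_1}}{4k}=:c_3 .$$
If $Y\ge2$, then $|U_{21}|\le1\le Y/2$.

If $Y<2$, then $\sigma g_j\le\eta:=8k\varepsilon/c_2$ for all $j\in I$, and we require $\eta\le1$. The number $\arcsin|U_{21}|$ is the angle between the complex lines through $e_1=(1,0)^T$ and $Ue_1$. The triangle inequality for this angle gives
$$\arcsin|U_{21}|\le\sum_{j\in I}\arcsin(\sigma g_j)\le(1+\eta)Y .$$
Let $\psi(Y)=\sin\min(Y,\pi/2)$. The ratio $\psi(Y)/Y$ is decreasing and less than one, so
$$|U_{21}|\le\psi\big((1+\eta)Y\big)\le(1+\eta)\frac{\psi(c_3)}{c_3}\,Y .$$
Neither $c_2$ nor $c_3$ depends on $\varepsilon$. We choose $\varepsilon$ so small that the factor in front of $Y$ is less than one. Then $|r^{(k)}(x)|/k!\le\Psi(x)-cS^{2k}$ with $c=c(k)>0$, and this is at most $\lambda$ for large $n$ by (4.5). ∎

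Theorems 4 and 5 are sharp, since $r=T$ gives equality. For real poles on the interval, Theorem 5 replaces the asymptotic result of [6] by the exact constant, and it allows any number of distinct poles at any distance from $[-1,1]$. We have not estimated $n_0(k)$, and we do not know whether the condition $n\ge n_0(k)$ can be dropped.

## 5. Examples

The constants can be read off from (1.3). With $S_m=\sum_j\tau_j^m$, the first two are
$$T'(1)=S_1^2,\qquad T''(1)=\frac{S_1^4+2S_1S_3}3-S_1^2 .$$
In Theorem 3 one has to take
$$\tau_j=\sqrt{\frac{A_j+1}{A_j-1}}=\frac{1+|c_j|}{1-|c_j|}.$$
For $k=1$ we thus find that $\|r'\|/\|r\|$ is bounded by (1.4) with the constant one, for arbitrary complex poles.

As a second example, suppose that $r$ has degree at most $n$ and no poles inside the ellipse with foci $\pm1$ and vertex $A>1$. The extremal function is $T_n\big((Ax-1)/(A-x)\big)$. Expanding it at $x=1$ gives the sharp inequality
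$$\|r^{(k)}\|\le\frac{k!}{(A-1)^k}\sum_{m=1}^{\min(k,n)}\binom{k-1}{m-1}\frac{T_n^{(m)}(1)}{m!}\,(A+1)^m\;\|r\|.$$
Letting $A\to\infty$ gives back (1.1).

Finally, let $n$ be even and let $r$ have poles of order $n/2$ at $a$ and $-a$, where $a>1$. For $k=1$, Theorem 3 gives the constant $n^2(a+1)/(a-1)$. Theorem 4 uses the actual position of the poles and gives the exact value $n^2a^2/(a^2-1)$, together with the exact value $T^{(k)}(1)$ for every higher derivative.
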